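\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harnack's inequality]{Harnack's inequality for Bernstein functions of elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the interior Harnack inequality for the nonlocal equation $\phi(L)f=0$, where $\phi$ is an arbitrary nonconstant Bernstein function and $L$ is an elliptic operator with measurable coefficients, in divergence or nondivergence form. The constant grows at most exponentially in $\sqrt{\phi(1)/\phi'(1)}$, and this rate is optimal. For the fractional powers $L^\sigma$ the constant is independent of $\sigma\in(0,1]$. For symmetric divergence form operators on $\R^n$ we determine exactly the functions $\phi$ for which the inequality is scale invariant. The case of the Laplacian answers a question of Malmquist and Murugan on subordinate Brownian motions. The main tool is a parabolic extension problem.
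\end{abstract}

\maketitle

\section{Introduction}

Fractional powers of elliptic operators describe diffusions observed along a random clock, and Harnack's inequality is a basic step in their regularity theory. P. R. Stinga and C. Zhang \cite[Theorem~A]{SZ} proved it for the equation $L^\sigma f=0$, $0<\sigma<1$, for a list of self-adjoint operators $L$. Their constant depends on $\sigma$ in a way that their method leaves undetermined. General random clocks correspond to the \emph{Bernstein functions}
\begin{equation}\label{Bernstein}
\phi(\lambda)=\kappa+b\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds),
\end{equation}
where $\kappa,b\geq0$ and $\mu$ is a positive measure with $\int\min(s,1)\,\mu(ds)<\infty$.

Here we remove the dependence on $\sigma$, we treat every nonconstant function \eqref{Bernstein}, and we do not need self-adjointness. Our operators, on an open set $\Omega\subseteq\R^n$, are the following.
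\begin{itemize}
\item Operators $-\dive(a(x)\nabla)+\mathbf{c}(x)\cdot\nabla+V(x)$ with locally bounded measurable coefficients, where $a$ is locally uniformly elliptic and possibly nonsymmetric. Any realization with a positivity-preserving contraction semigroup is allowed.
\item In particular, all the operators of \cite{SZ}: the Schr\"odinger, Ornstein--Uhlenbeck, Hermite, Laguerre, ultraspherical and Bessel operators, and the Laplacian.
\item Uniformly elliptic operators $-a^{ij}(x)\partial_{ij}$ with bounded measurable coefficients in a bounded domain with the uniform exterior cone condition.
\end{itemize}
Section \ref{Section:Operators} gives the precise definitions, including the space $X$ on which $L$ acts.

\begin{thmA}[Harnack's inequality]
Let $L$ be one of these operators, let $\cO\subseteq\Omega$ be open and connected, and let $K\subset\cO$ be compact. There are $C>1$ and $\alpha\in(0,1)$, depending only on $L$, $K$ and $\cO$, with the following properties. Let $\phi$ be a nonconstant Bernstein function and let $f\in\Dom(\phi(L))$ satisfy $\phi(L)f=0$ in $\cO$.
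\begin{itemize}
\item[(a)] $\|f\|_{C^\alpha(K)}\leq C\|f\|_X$.
\item[(b)] If $f\geq0$ in $\Omega$, then
$$\sup_Kf\leq C^{\sqrt{\phi(1)/\phi'(1)}}\,\inf_Kf.$$
\item[(c)] If $f\geq0$ in $\Omega$ and $\phi(\lambda)=\lambda^\sigma$ with $0<\sigma\leq1$, then $\sup_Kf\leq C\inf_Kf$.
\end{itemize}
\end{thmA}

The exponent in (b) has the optimal order (Remark \ref{Rem:sharp}). Bounded right hand sides are treated in Corollary \ref{Cor:rhs}.

For a general $\phi$ the constant for a ball may degenerate with the radius, even when $L=-\Delta$. Our second theorem says exactly when this happens. Let $g_t(R)=(4\pi t)^{-n/2}e^{-R^2/(4t)}$ and
$$\eps(r)=\frac{r^{-2}\phi'(r^{-2})}{\phi(r^{-2})}\in(0,1],\qquad j(R)=\int_{(0,\infty)}g_s(R)\,\mu(ds).$$
Thus $\eps\equiv\sigma$ for $\phi(\lambda)=\lambda^\sigma$, and $j$ is the jump kernel of $\phi(-\Delta)$.

\begin{thmB}[Characterization of scale invariance]
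Let $L=-\dive(a(x)\nabla)$ on $L^2(\R^n)$, with $a$ symmetric, bounded, measurable and uniformly elliptic. Let $\phi$ be a nonconstant Bernstein function and $0<R_0\leq\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] There is $H>1$ such that $\sup_{B_r}f\leq H\inf_{B_r}f$ for every ball $B_r$ with $r<R_0$ and every nonnegative $f\in\Dom(\phi(L))$ with $\phi(L)f=0$ in $B_{4r}$.
\item[(ii)] There is $A>1$ such that, for every $r<R_0$ with $\eps(r)<1/A$,
\begin{equation}\label{criterion}
r^nj(r)\geq\eps(r)^A\phi(r^{-2})\qquad\hbox{and}\qquad j(R)\geq A^{-R/r}j(r)\quad\hbox{for all }R\geq r.
\end{equation}
\end{itemize}
In particular, the validity of {\rm(i)} does not depend on the coefficients $a(x)$.
\end{thmB}

Let us compare with earlier work. The proof in \cite{SZ} rests on the elliptic extension problem of Caffarelli--Silvestre \cite{CS} and Stinga--Torrea \cite{ST}. That method has since been applied to powers of parabolic operators \cite{BDS}, also with nonsymmetric coefficients \cite{LN}, and to powers of generators of Dirichlet forms \cite{BLS}. Stinga and Vaughan \cite{SV} treated $(-a^{ij}\partial_{ij})^\sigma$ for H\"older continuous coefficients. They posed the case of measurable coefficients as a problem, and in \cite{SV2} they obtained Harnack's inequality for viscosity solutions of the extension equation. All these papers deal with a fixed power. Uniformity in $\sigma$ is classical for $(-\Delta)^\sigma$, by the explicit Poisson kernel, and it is known as $\sigma\to1$ for kernels comparable to that of $(-\Delta)^\sigma$, see for instance \cite{CS2}. For other functions $\phi$, Harnack inequalities were obtained under scaling or regularity hypotheses in \cite{KM,G,GK} for the Laplacian on $\R^n$, and in \cite{KSV} for the Dirichlet Laplacian. For $L=-\Delta$ on $\R^n$ and any $\phi$ with $\kappa=0$, bounded solutions are known to be smooth \cite{GK}.

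Malmquist and Murugan \cite{MM} found subordinate Brownian motions for which the scale invariant inequality fails, and asked for a necessary and sufficient condition. The closest result to Theorem B is due to Malmquist \cite{M}. He gave a sufficient condition for isotropic unimodal pure jump L\'evy processes whose kernel satisfies $j(2R)\geq cj(R)$ for all $R>0$. The alternative between $\eps(r)\geq1/A$ and the first inequality of \eqref{criterion} is his, and appears in \cite{M} in terms of truncated second moments. Theorem B shows that, under subordination, this alternative is necessary. It also replaces doubling by the exact condition on the tail, and allows drift, killing and rough coefficients. The case $L=-\Delta$ answers the question of \cite{MM}, see Remark \ref{Rem:probability}. We do not consider unimodal processes that are not subordinate.

The elliptic extension problem is tied to \emph{complete} Bernstein functions \cite{KMu}, and its equation changes with $\phi$. We use a different extension. For $\phi(\lambda)=\lambda^\sigma$, $0<\sigma<1$, it is
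\begin{equation}\label{v power}
v(t)=\frac{\sin\pi\sigma}{\pi}\int_0^\infty e^{-sL}f\,\frac{t^\sigma}{s^\sigma(t+s)}\,ds,
\end{equation}
which solves $-\partial_tv+Lv=\Gamma(\sigma)^{-1}t^{\sigma-1}L^\sigma f$ with $v(0)=f$. Where $L^\sigma f=0$, the function $f$ is therefore a time slice of a solution of the backward heat equation, in which $\sigma$ does not appear. The parabolic Harnack inequality compares different times. For $f\geq0$ we can close this time gap because $tv(t)$ is nondecreasing.

For general $\phi$ one averages $e^{-sL}f$ against the law of the overshoot of the subordinator above the level $t$, and a renewal inequality replaces monotonicity. The law of the overshoot is classical \cite[Chapter~III]{Bertoin}, and the associated time changes occur in the theory of continuous time random walks \cite{MS}. Our proofs of Theorems A and B are analytic.

Section \ref{Section:Extension} contains the extension problem. In Section \ref{Section:Harnack} we deduce Harnack's inequality from two parabolic estimates, which are checked for our operators in Section \ref{Section:Operators}. Theorem B is proved in Sections \ref{Section:Sufficiency} and \ref{Section:Necessity}.

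Throughout, $\phi$ is a nonconstant Bernstein function, and suprema and infima are essential ones. Balls written without a center in the same statement are concentric.

\section{Bernstein functions of operators and extension problem}\label{Section:Extension}

\noindent\textbf{General assumption.} \textit{The space $X$ is $C_0(\Omega)$, or $L^p(\Omega,\eta\,dx)$ with $1\leq p<\infty$ and $\eta$ positive and continuous. The operator $-L$ generates a strongly continuous semigroup $T_t=e^{-tL}$ of positivity-preserving contractions on $X$.}

\medskip

We recall some facts from \cite[Chapters~5 and~13]{SSV}. There is a convolution semigroup $(\nu_s)_{s\geq0}$ of measures on $[0,\infty)$, of mass at most one, with Laplace transforms $e^{-s\phi}$. By definition, $-\phi(L)$ is the generator of the semigroup $\int T_t\,\nu_s(dt)$. For self-adjoint $L$ this agrees with the spectral definition. By Phillips' theorem, $\Dom(L)$ is a core for $\phi(L)$, and
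\begin{equation}\label{Phillips}
\phi(L)f=\kappa f+bLf+\int(f-T_sf)\,\mu(ds),\qquad f\in\Dom(L).
\end{equation}
The measures $U=\int_0^\infty\nu_s\,ds$ and $\omega=b\delta_0+(\kappa+\mu(t,\infty))\,dt$ on $[0,\infty)$ have Laplace transforms $1/\phi(\lambda)$ and $\phi(\lambda)/\lambda$. Hence
\begin{equation}\label{U}
U*\omega=dt,\qquad U[0,t]\leq e^t/\phi(1),\qquad\nu_s*U=\int_s^\infty\nu_\tau\,d\tau\leq U.
\end{equation}

For $\psi\in C_c^\infty([0,\infty))$ put $\zeta(t)=\int\psi(t+\tau)\,U(d\tau)$. This function also belongs to $C_c^\infty([0,\infty))$. Define
\begin{equation}\label{E}
E[\psi]f=b\,\zeta(0)f+\int_{(0,\infty)}\int_0^s\zeta(t)\,T_{s-t}f\,dt\,\mu(ds),\qquad f\in X.
\end{equation}
The operator $E[\psi]$ commutes with the semigroup and preserves positivity if $\psi\geq0$. By \eqref{U},
\begin{equation}\label{E bound}
\|E[\psi]\|\leq\int|\zeta|\,d\omega\leq\int_0^\infty|\psi(t)|\,dt.
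\end{equation}
The extension of $f$ is the distribution $\psi\mapsto E[\psi]f$. Since $U$ may be singular, we work with its regularizations. For $0<\delta<1/2$ fix $0\leq\chi_\delta\in C_c^\infty(0,\delta)$ with integral one, and set
$$v_\delta(t)=E[\chi_\delta(\cdot-t)]f,\qquad u_\delta(t)=\int\chi_\delta(\tau-t)\,U(d\tau),\qquad t\geq0.$$

\begin{thm}[Parabolic extension problem]\label{Thm:Extension}
Let $f\in\Dom(\phi(L))$. Then $v_\delta\in C^\infty([0,\infty);\Dom(L))$, $\|v_\delta(t)\|_X\leq\|f\|_X$, and
\begin{equation}\label{extension}
\begin{cases}
-\partial_tv_\delta+Lv_\delta=u_\delta(t)\,\phi(L)f,&t\geq0,\\
v_\delta(0)+c_\delta\,\phi(L)f\to f,&\hbox{in $X$ as }\delta\to0,
\end{cases}
\end{equation}
for some constants $0\leq c_\delta\leq U[0,1]$. If $f\geq0$, then $v_\delta\geq0$ and
\begin{equation}\label{renewal}
v_\delta(t)\geq\int_{[0,t]}v_\delta(t-\tau)\,\nu_s(d\tau),\qquad s,t\geq0.
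\end{equation}
If in addition $\phi(\lambda)=\lambda^\sigma$, $0<\sigma\leq1$, then $t\,v_\delta(t)$ is nondecreasing in $t$.
\end{thm}

\begin{proof}
We claim that $E[\psi]f\in\Dom(L)$ and
\begin{equation}\label{identity}
E[\psi']f+LE[\psi]f=\zeta(0)\,\phi(L)f-\psi(0)f.
\end{equation}
Suppose first that $f\in\Dom(L)$. The $t$-derivative of $\zeta(t)T_{s-t}f$ is $\zeta'(t)T_{s-t}f+\zeta(t)T_{s-t}Lf$. So the left side of \eqref{identity} equals
$$b\zeta'(0)f+b\zeta(0)Lf+\int\big(\zeta(s)f-\zeta(0)T_sf\big)\,\mu(ds).$$
By \eqref{Phillips}, this is $\zeta(0)\phi(L)f$ plus $f$ times
$$b\zeta'(0)-\kappa\zeta(0)+\int(\zeta(s)-\zeta(0))\,\mu(ds)=\int\zeta'\,d\omega=\int\psi'\,d(U*\omega)=-\psi(0).$$
The claim extends to $f\in\Dom(\phi(L))$ by \eqref{E bound}, because $\Dom(L)$ is a core and $L$ is closed.

By \eqref{E bound}, $v_\delta$ is a smooth $X$-valued function bounded by $\|f\|_X$. The choice $\psi=\chi_\delta(\cdot-t)$ in \eqref{identity} gives the equation in \eqref{extension}, and with it the smoothness of $Lv_\delta$. Next take $\psi(t)=\int_t^\infty\chi_\delta$ and $c_\delta=\int\psi\,dU$. Then
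$$v_\delta(0)+c_\delta\phi(L)f-f=LE[\psi]f.$$
For $f\in\Dom(L)$ the right side has norm at most $\delta\|Lf\|_X$. The left side is bounded by a multiple of $\|f\|_X+\|\phi(L)f\|_X$, uniformly in $\delta$. The convergence in \eqref{extension} follows by density.

Let $f\geq0$ and let $\zeta_t$ be the function $\zeta$ associated with $\chi_\delta(\cdot-t)$. From $U\geq\nu_s*U$ we get $\zeta_t\geq\int_{[0,t]}\zeta_{t-\tau}\,\nu_s(d\tau)$. Inserting this in \eqref{E} gives \eqref{renewal}.

Finally let $\phi(\lambda)=\lambda^\sigma$. If $\sigma=1$, then $v_\delta\equiv f$. If $\sigma<1$, then $U$ and $\mu$ have densities $\tau^{\sigma-1}/\Gamma(\sigma)$ and $\sigma s^{-1-\sigma}/\Gamma(1-\sigma)$. Since
$$\int_0^t\sigma\tau^{\sigma-1}(t+s-\tau)^{-1-\sigma}\,d\tau=\frac{t^\sigma}{s^\sigma(t+s)},$$
Fubini's theorem gives $E[\psi]f=\int_0^\infty\psi(t)v(t)\,dt$ with $v$ as in \eqref{v power}. The function $t^{1+\sigma}/(t+s)$ increases with $t$, so $tv(t)$ is nondecreasing. The same is then true of
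$$t\,v_\delta(t)=\int\chi_\delta(\tau)\,\frac{t}{t+\tau}\,(t+\tau)v(t+\tau)\,d\tau.$$
\end{proof}

\section{Harnack's inequality for Bernstein functions of $L$}\label{Section:Harnack}

We call $w$ \emph{caloric} in $[t_0,t_1]\times B$ if $w\in C^1([t_0,t_1];X)\cap C([t_0,t_1];\Dom(L))$ and $-\partial_tw+Lw=0$ in $B$ for every $t$. Note that time runs backwards.

\begin{defn}
The operator $L$ satisfies \emph{condition} (P) in a ball $B\subset\Omega$, with constants $C_0>1$ and $\alpha\in(0,1)$, if the following holds whenever $B_{2\rho}(x)\subset B$ and $w$ is caloric in $Q=[0,4\rho^2]\times B_{2\rho}(x)$. First,
\begin{equation}\label{P1}
\sup_{B_\rho(x)}|w(0)|+\rho^\alpha[w(0)]_{C^\alpha(B_\rho(x))}\leq C_0\Big(\frac1{|Q|}\int_Q|w|^{1/2}\Big)^2.
\end{equation}
Second, if $w\geq-\theta$ in $Q$ for a constant $\theta\geq0$, then
\begin{equation}\label{P2}
\sup_{B_\rho(x)}\big(w(\rho^2)+2\theta\big)\leq C_0\inf_{B_\rho(x)}\big(w(0)+2\theta\big).
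\end{equation}
\end{defn}

The case $\theta>0$ is needed only in Corollary \ref{Cor:rhs}.

\begin{lem}\label{Lem:chain}
Assume {\rm(P)} in $B_{4r}$. Let $t>0$ and let $w\geq-\theta$ be caloric in $[0,t+3r^2]\times B_{4r}$. If $m\geq\max(t/r^2,16r^2/t)$ is an integer, then
$$w(t,y)+2\theta\leq C_0^m\big(w(0,x)+2\theta\big),\qquad x,y\in B_{2r}.$$
\end{lem}

\begin{proof}
By \eqref{P1}, the slices $w(s)$, $0\leq s\leq t$, are continuous in $B_{4r}$. Put $\rho^2=t/m$ and $x_i=x+\frac im(y-x)$. Then $\rho\leq r$ and $|x_{i+1}-x_i|<4r/m\leq\rho$. Apply \eqref{P2} to $w(\cdot+i\rho^2)$ in $B_{2\rho}(x_i)$, for $i=0,\dots,m-1$.
\end{proof}

\begin{thm}[Harnack's inequality in balls]\label{Thm:Harnack}
Assume {\rm(P)} in $B_{4r}$, and let $f\in\Dom(\phi(L))$ satisfy $\phi(L)f=0$ in $B_{4r}$.
\begin{itemize}
\item[(a)] $\|f\|_{C^\alpha(B_r)}\leq C'\|f\|_X$, with $C'$ independent of $\phi$ and $f$.
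\item[(b)] If $f\geq0$, then $\sup_{B_r}f\leq C^{1/\sqrt{\eps(r)}}\inf_{B_r}f$, where $C$ depends only on $C_0$. When $r\leq1$, the inequality also holds with the exponent $r^{-2}/\sqrt{\eps(1)}$.
\item[(c)] If $f\geq0$ and $\phi(\lambda)=\lambda^\sigma$, $0<\sigma\leq1$, then $\sup_{B_r}f\leq4C_0^5\inf_{B_r}f$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{Thm:Extension}, $v_\delta$ is caloric in $[0,t]\times B_{4r}$ for all $t$, and $v_\delta(0)\to f$ in $L^1(B_r)$. Since $\|v_\delta(t)\|_X\leq\|f\|_X$, estimate \eqref{P1} gives $\|v_\delta(0)\|_{C^\alpha(B_r)}\leq C'\|f\|_X$. Hence the convergence is uniform in $B_r$ and (a) holds. It now suffices to prove (b) and (c) for $v_\delta(0)$.

In case (c) we have $v_\delta(t)\leq(4r^2/t)\,v_\delta(4r^2)$ for $t\leq4r^2$. By \eqref{P1} and Lemma \ref{Lem:chain} with $m=4$,
$$\sup_{B_r}v_\delta(0)\leq4C_0\sup_{B_{2r}}v_\delta(4r^2)\leq4C_0^5\inf_{B_r}v_\delta(0).$$

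For (b), let first $r\leq1$. Normalize $\phi(1)=1$ and put $N=\phi'(1)^{-1/2}\geq1$. Differentiating the Laplace transform of $\nu_N$ gives
$$\int te^{-t}\,\nu_N(dt)=N\phi'(1)e^{-N}=e^{-N}/N.$$
The set $\{t<1/(2N)\}$ contributes at most $e^{-N}/(2N)$, because $\int e^{-t}\nu_N(dt)=e^{-N}$. The set $\{t>4N\}$ contributes at most $4Ne^{-4N}\leq e^{-N}/(4N)$. Therefore $\nu_N[1/(2N),4N]\geq e^{-N}/(4N)$. Integrating \eqref{renewal} with $s=N$, we obtain
$$\frac{e^{-N}}{4N}\int_0^4v_\delta(t)\,dt\leq\int_{1/(2N)}^{8N}v_\delta(t)\,dt.$$
By Lemma \ref{Lem:chain} with $m=\lceil32N/r^2\rceil$, the right side is at most $8NC_0^m\inf_{B_r}v_\delta(0)$ in $B_{2r}$. Then \eqref{P1} and Jensen's inequality give
$$\sup_{B_r}v_\delta(0)\leq8N^2e^Nr^{-2}C_0^{m+1}\inf_{B_r}v_\delta(0)\leq C^{N/r^2}\inf_{B_r}v_\delta(0).$$
This is the second assertion of (b). The first one reduces to the case $r=1$ by the rescaling
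\begin{equation}\label{scaling}
x\mapsto x/r,\qquad L\mapsto r^2L,\qquad\phi(\lambda)\mapsto\phi(\lambda/r^2)/\phi(r^{-2}),
\end{equation}
which preserves the general assumption and the constants in (P).
\end{proof}

\begin{cor}[Bounded right hand sides]\label{Cor:rhs}
Assume {\rm(P)} in $B_{5r}$, and that $\|T_th\|_\infty\leq\|h\|_\infty$ for all bounded $h\in X$. Let $0\leq f\in\Dom(\phi(L))$. Then the inequalities $\sup_{B_r}f\leq C^{1/\sqrt{\eps(r)}}I$ and, for fractional powers, $\sup_{B_r}f\leq CI$ hold with $C=C(C_0)$ and
$$I=\inf_{B_r}f+\frac{\|\phi(L)f\|_{L^\infty(B_{5r})}}{\phi(r^{-2})}.$$
\end{cor}

\begin{proof}
Rescale to $r=1$ and $\phi(1)=1$. Let $h=\xi\,\phi(L)f$, where $\xi\in C_c(B_5)$, $0\leq\xi\leq1$ and $\xi=1$ in $B_4$. Put $t_1=8N+3$, or $t_1=7$ for fractional powers. The function $z(t)=\int_t^{t_1}u_\delta(s)T_{s-t}h\,ds$ solves $-\partial_tz+Lz=u_\delta h$ classically, since $u_\delta$ is smooth. By \eqref{U}, $|z|\leq\theta:=e^{t_1+1}\|h\|_\infty$. Thus $v_\delta-z\geq-\theta$ is caloric in $[0,t_1]\times B_4$. Lemma \ref{Lem:chain} and \eqref{P1} give
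$$v_\delta(t,y)\leq C_0^m(v_\delta(0,x)+3\theta),\qquad\sup_{B_1}v_\delta(0)\leq2C_0\Big(\frac1{|Q|}\int_Qv_\delta^{1/2}\Big)^2+3C_0\theta.$$
Use these two inequalities in the preceding proof. Then let $\delta\to0$ by means of \eqref{extension}, recalling that $c_\delta\leq e$.
\end{proof}

\begin{rem}[Optimality]\label{Rem:sharp}
Let $L=-\Delta$ on $\R^n$ and $\phi(\lambda)=k^2+\lambda$, so that $\phi(1)/\phi'(1)=1+k^2$. A nonnegative $f\in C_c^\infty(\R^n)$ equal to $e^{kx_1}$ in $B_4$ solves $\phi(L)f=0$ there, and $\sup_{B_1}f=e^{2k}\inf_{B_1}f$. So the square root in Theorem A(b) cannot be replaced by a function of smaller order.
\end{rem}

\section{Divergence and nondivergence form operators}\label{Section:Operators}

We now check that each operator of the introduction satisfies (P) in every ball compactly contained in $\Omega$. This proves Theorem A. Indeed, $K$ is contained in a connected finite union of balls $B_r$ with $r\leq1$ and $\overline{B_{4r}}\subset\cO$, chosen independently of $\phi$, and Theorem \ref{Thm:Harnack} applies in each of them.

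\subsection{Divergence form operators}

Let $L$ satisfy the general assumption on $X=L^2(\Omega,\eta\,dx)$. Suppose that $\Dom(L)\subset W^{1,2}_{\rm loc}(\Omega)$ and that, in the sense of distributions,
\begin{equation}\label{divergence}
Lf=-\dive(a\nabla f)+\mathbf{c}\cdot\nabla f+Vf,\qquad f\in\Dom(L).
\end{equation}
The coefficients are real, measurable and locally bounded, and $a$ is uniformly elliptic on compact sets.

By the closed graph theorem the inclusion of $\Dom(L)$ in $W^{1,2}_{\rm loc}(\Omega)$ is continuous. After reversing time, a caloric function $w$ is thus a weak solution of a locally uniformly parabolic equation. We apply the theory of Moser and Aronson--Serrin \cite{Moser,AS}, see also \cite[Chapter~VI]{Lieberman}. Inequality \eqref{P1} combines the local boundedness estimate, which holds with any positive exponent, and the interior H\"older estimate. Inequality \eqref{P2} is the parabolic Harnack inequality for $w+\theta\geq0$, which solves the equation with right hand side $V\theta$. If $\mathbf{c}=0$ and $V=0$, the constants depend only on $n$ and the ellipticity bounds.

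\subsection{Classical operators}

The Schr\"odinger operators of \cite{SZ} have the form \eqref{divergence}. The other operators in that paper are elliptic with smooth coefficients inside $\Omega$. They can therefore be written as in \eqref{divergence}, and their domains lie in $W^{2,2}_{\rm loc}(\Omega)$. All of them are nonnegative and self-adjoint. For those of Schr\"odinger type, positivity of the semigroup is recorded in \cite[Sections~3, 5 and~6]{SZ}. The rest are obtained there by adding a constant, changing variables and conjugating with a positive function, and these operations preserve positivity. So the previous subsection applies.

\begin{rem}[Energy solutions]
Suppose that $L$ is the self-adjoint operator of a closed nonnegative form $\int(a\nabla f\cdot\nabla g+Vfg)\,dx$, with domain $C_c^\infty(\Omega)\subset\cF\subset W^{1,2}_{\rm loc}(\Omega)$. Then Theorem A also holds for $f\in\Dom(\phi(L)^{1/2})\supset\cF$, with the equation understood in distributions. Indeed, $\phi(L)$ maps this space continuously into $\cF'$. By density, \eqref{identity} and \eqref{extension} hold in $\cF'$, and they give $v_\delta\in C^\infty([0,\infty);\cF)$. So $v_\delta$ is a weak solution in $\cO$, and $v_\delta(0)\to f$ there in distributions. This is all that the proof of Theorem \ref{Thm:Harnack} needs.
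\end{rem}

\subsection{Nondivergence form operators}

Let $\Omega$ be a bounded domain with the uniform exterior cone condition and $X=C_0(\Omega)$. Let $(a^{ij})$ be symmetric, bounded, measurable and uniformly elliptic. We first have to define $L$.

Choose smooth matrices $a_k\to a$ almost everywhere, with the same ellipticity bounds. The operators $L_k=-a_k^{ij}\partial_{ij}$, with domains $\{f\in X\cap W^{2,n}_{\rm loc}(\Omega):L_kf\in X\}$, satisfy the general assumption \cite{ArS}. Denote their semigroups by $T^k_t$. For $f\in C_c^\infty(\Omega)$,
$$\|\partial_tT_t^kf\|_\infty=\|L_kT^k_tf\|_\infty\leq\|L_kf\|_\infty\leq C\|D^2f\|_\infty.$$
By the global H\"older estimate \cite[Corollary~9.29]{GT}, the functions $T^k_tf(x)$ are equicontinuous on $[0,\infty)\times\overline\Omega$. By the Arzel\`a--Ascoli theorem and density, a subsequence of $T_t^k$ converges strongly, locally uniformly in $t$. The limit $T_t=e^{-tL}$ satisfies the general assumption. We call any such $L$ a \emph{realization} of $-a^{ij}\partial_{ij}$. We make no claim of uniqueness, since limits of smooth approximations are known not to be unique for measurable coefficients \cite{N}. Theorem A holds for every realization.

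To check (P), let $w$ be caloric in $Q=[0,t_1]\times B$ and put $F=-\partial_tw+Lw$. By Duhamel's formula, $w$ is the uniform limit, along the subsequence, of
$$w_k(t)=T^k_{t_1-t}w(t_1)+\int_t^{t_1}T^k_{s-t}F(s)\,ds.$$
Since $F=0$ in $Q$, the continuous function $w_k$ solves $-\partial_tw_k=a_k^{ij}\partial_{ij}w_k$ inside $Q$ in distributions, hence classically. We use the local maximum principle, H\"older estimate and Harnack inequality of Krylov--Safonov \cite{KS}, see also \cite[Chapter~VII]{Lieberman}. They give \eqref{P1} and \eqref{P2} for $w_k$, with constants depending only on $n$ and the ellipticity bounds. Both inequalities pass to the limit.

\section{Scale invariance: sufficiency}\label{Section:Sufficiency}

From now on $L$ is as in Theorem B. It satisfies (P) in all balls with the same constants. Its heat kernel $p_t(x,y)$ is continuous and symmetric, has integral one, and satisfies Aronson's bounds \cite{A}
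\begin{equation}\label{Aronson}
\beta^{-1}g_t(\beta|x-y|)\leq p_t(x,y)\leq\beta g_t(|x-y|/\beta),
\end{equation}
where $\beta\geq1$ depends only on $n$ and the ellipticity bounds.

The rescaling \eqref{scaling} preserves the ellipticity bounds and turns $j(R)$ into $r^nj(rR)/\phi(r^{-2})$. We may therefore work at scale one, with
$$\phi(1)=1,\qquad\eps:=\eps(1)=\phi'(1).$$
Constants $c,C$ will be independent of $\phi$, and balls without a center are centered at the origin.

\subsection{Preliminary estimates}

The measure $\Pi=\int_0^\infty e^{-s}\nu_s\,ds\leq U$ has mass at most one and Laplace transform $1/(1+\phi)$. In particular $\int e^{-t}\,\Pi(dt)=1/2$, so
\begin{equation}\label{Pi}
1/8\leq1/2-1/e\leq\Pi[0,1]\leq U[0,1]\leq e.
\end{equation}
From the definition of $j$ we have, for $R\geq1$ and $s_0>0$,
\begin{equation}\label{j facts}
\int_{(0,s_0]}g_s(R)\,\mu(ds)\leq e^{-\frac{R^2-1}{4s_0}}j(1),\qquad\int_{(1,\infty)}s^{-n/2}\,\mu(ds)\leq C_R\,j(R).
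\end{equation}
If $B$ is a ball of radius at least one and $0\leq t\leq1$, then \eqref{Aronson} and symmetry give
\begin{equation}\label{forward}
T_t\one_B\geq c\one_B,\qquad\int_BT_sf\leq C\int_BT_{s+t}f\quad(f\geq0,\ s\geq0).
\end{equation}
For $B=B_1(x)$ define
$$k_x^0=b\one_B+\int_{(0,1]}s\,T_s\one_B\,\mu(ds),\qquad k_x^1=\int_{(1,\infty)}T_s\one_B\,\mu(ds).$$
Since $\eps=b+\int se^{-s}\mu(ds)$, we have, for $R\geq1$,
\begin{equation}\label{k0}
\|k^0_x\|_1+\|k^0_x\|_\infty\leq C\eps,\qquad k_x^0(z)\leq C\int_{(0,1]}g_s(R)\,\mu(ds)\quad\hbox{if }|z-x|\geq\beta R+1.
\end{equation}

\begin{lem}[Mean value inequalities]\label{Lem:mean}
Let $0\leq f\in\Dom(\phi(L))$.
\begin{itemize}
\item[(a)] If $\phi(L)f\leq0$ in $B_1(x)$, then $\sup_{B_{1/2}(x)}f\leq C\int f\,(k_x^0+k_x^1)$.
\item[(b)] If $\phi(L)f=0$ in $B_{2M}$, $M\geq2$, then $\int fW\leq C_M\inf_{B_1}f$, where
$$W=\int_{(2,\infty)}T_{s-2}\one_{B_M}\,\mu(ds).$$
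\end{itemize}
\end{lem}

\begin{proof}
(a) Let $B=B_1(x)$. By \eqref{extension}, $v_\delta$ is a nonnegative subsolution in $B$, in reversed time. Moser's local boundedness estimate gives $\sup_{B_{1/2}(x)}v_\delta(0)\leq C\int_B\int_0^{1/2}v_\delta\,dt$. Now $\int_0^{1/2}v_\delta\,dt=E[\psi]f$ with $0\leq\psi\leq\one_{[0,1]}$, so $\zeta\leq e\one_{[0,1]}$ by \eqref{Pi}. By \eqref{E} and \eqref{forward},
$$\int_BE[\psi]f\leq C\int_B\Big(bf+\int\min(s,1)\,T_sf\,\mu(ds)\Big)=C\int f\,(k_x^0+k_x^1).$$
In $B$ we have $v_\delta(0)\geq v_\delta(0)+c_\delta\phi(L)f$, and the latter tends to $f$. This proves (a).

(b) Lemma \ref{Lem:chain} with $r=M/2$ gives $\int_{B_M}\int_{1/2}^3v_\delta\,dt\leq C_M\inf_{B_1}v_\delta(0)$. Here $\int_{1/2}^3v_\delta\,dt=E[\psi]f$ with $\psi\geq\one_{[1,3]}$, so $\zeta\geq\frac18\one_{[1,2]}$ by \eqref{Pi}. By \eqref{forward},
$$\int_{B_M}E[\psi]f\geq\frac18\int_{(2,\infty)}\int_1^2\int_{B_M}T_{s-t}f\,dx\,dt\,\mu(ds)\geq c\int fW.$$
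Finally, $v_\delta(0)\to f$ uniformly in $B_1$.
\end{proof}

To compare $k^1_x$ with $W$ we must move the heat kernel backwards in time, far from the diagonal. The two bounds in \eqref{Aronson} have different exponents, so they do not give this directly.

\begin{lem}\label{Lem:backward}
For every $\Lambda>0$ there is $C$ such that
$$p_t(x,y)\leq Cp_{t-2}(x,y)+e^{-t-\Lambda|x-y|},\qquad t\geq3,\quad x,y\in\R^n.$$
\end{lem}

\begin{proof}
Let $m=\lfloor t/3\rfloor\geq t/6$ and $\tau=t/m\in[3,6]$. Write $T_\tau=S+S'$, where $S$ has kernel $p_\tau(x,y)\one_{\{|x-y|\leq\rho\}}$ and $\rho$ will be large. Inequalities between operators refer to their kernels. By \eqref{Aronson},
$$S\leq C_\rho T_{\tau-2},\qquad S\leq C_1e^{2\beta^2\tau\Delta},\qquad S'\leq C_1e^{-\rho^2/(48\beta^2)}e^{2\beta^2\tau\Delta},$$
with $C_1$ independent of $\rho$.

Expand $T_t=(S+S')^m$ into $2^m$ products. In the sum $\sum_{i=0}^{m-1}T_\tau^iST_\tau^{m-1-i}$, each product appears as many times as it has factors $S$. Hence the products with at least $m/2$ factors $S$ add up to at most
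$$\frac2m\sum_{i=0}^{m-1}T_\tau^iST_\tau^{m-1-i}\leq2C_\rho T_{t-2}.$$
Put $R=|x-y|$. If $\rho$ is large enough, the kernels of the remaining products add up to at most
$$\big(2C_1e^{-\rho^2/(96\beta^2)}\big)^mg_{2\beta^2t}(R)\leq\exp\Big(-t-2\beta^2\Lambda^2t-\frac{R^2}{8\beta^2t}\Big)\leq e^{-t-\Lambda R}.$$
\end{proof}

\subsection{Proof that (ii) implies (i)}

We first prove a statement at scale one. Suppose that
\begin{equation}\label{unit criterion}
j(1)\geq\eps^A,\qquad j(R)\geq A^{-R}j(1)\quad\hbox{for }R\geq1.
\end{equation}
Put $\ell=\beta+1$, $m=\lceil A\rceil$ and $M=m\ell+2$. Let $0\leq f\in\Dom(\phi(L))$ solve $\phi(L)f=0$ in $B_{2M}$. We claim that $\sup_{B_1}f\leq C\inf_{B_1}f$, where constants may now depend on $A$. By Lemma \ref{Lem:mean}(b), it is enough to show that $\sup_{B_1}f\leq CI$, where $I=\int fW$.

For $s>3$ we have $g_{s-2}(\rho)\geq g_s(2\rho)$. So if $R\geq2\beta(|z|+1)$, then \eqref{Aronson}, \eqref{j facts} and \eqref{unit criterion} give
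$$W(z)\geq c\int_{(3,\infty)}g_s(R)\,\mu(ds)\geq c\big(A^{-R}-e^{-(R^2-1)/12}\big)j(1).$$
Take $R=2\beta|z|+R_1$ with a large constant $R_1$. With $\Lambda=2\beta\log A$ we get
\begin{equation}\label{W lower}
W(z)\geq c\,j(1)e^{-\Lambda|z|},\qquad z\in\R^n.
\end{equation}

Let $|x|\leq M-1$. We use Lemma \ref{Lem:backward} for $s\geq3$ and \eqref{Aronson} for $1<s<3$, and then \eqref{j facts} and \eqref{W lower}. This gives
$$k^1_x(z)\leq CW(z)+Ce^{-\Lambda|z|}\int_{(1,\infty)}e^{-s}\,\mu(ds)\leq CW(z).$$
If $|z-x|\geq\ell$, apply \eqref{k0} and \eqref{j facts} with $R=(|z-x|-1)/\beta$ to get $k_x^0(z)\leq Ce^{-R^2/4}j(1)\leq CW(z)$. If $|z-x|<\ell$, use $k_x^0(z)\leq C\eps$. Since $f$ is continuous in $B_{2M}$, Lemma \ref{Lem:mean}(a) yields
\begin{equation}\label{iteration}
f(x)\leq C\eps\int_{B_\ell(x)}f+CI,\qquad|x|\leq M-1.
\end{equation}

Let $S_i=\sup_{B_{1+i\ell}}f$. By \eqref{iteration}, $S_i\leq C\eps S_{i+1}+CI$ for $0\leq i<m$. By \eqref{iteration} and \eqref{W lower}, $S_m\leq CI/j(1)+CI$. Hence
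$$S_0\leq C\Big(\frac{\eps^m}{j(1)}+1\Big)I\leq CI,$$
by the first inequality in \eqref{unit criterion}. The claim is proved.

Now assume (ii). Let $f\geq0$ be a solution in $B_{4r}(x_0)$, $r<R_0$, and put $r'=r/M$. Harnack's inequality holds with a uniform constant in every ball $B_{r'}(y)$ with $y\in B_r(x_0)$. This follows from Theorem \ref{Thm:Harnack}(b) if $\eps(r')\geq1/A$, and from the rescaled claim otherwise. A chain of at most $2M+1$ such balls gives (i). \qed

\section{Scale invariance: necessity}\label{Section:Necessity}

Assume (i), fix $r<R_0$ and rescale as before. Then Harnack's inequality holds with constant $H$ in all balls of radius at most one. We must prove \eqref{unit criterion} when $\eps$ is small. Constants may now depend on $H$. We write $o(1)$ for a quantity that tends to zero with $\eps$, uniformly in $\phi$ and in the position of the balls involved.

\subsection{Construction of solutions}

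Let $G=(1+\phi(L))^{-1}=\int T_t\,\Pi(dt)$. Its powers are $G^i=\int T_t\,\Pi^{*i}(dt)$. Differentiating the Laplace transform gives $\int te^{-t}\,\Pi^{*i}(dt)=i2^{-i-1}\eps$. Therefore
\begin{equation}\label{small}
\Pi^{*i}[\tau,1/\tau]=o(1)\qquad\hbox{for fixed $i\geq1$ and }\tau\in(0,1).
\end{equation}
Let $D$ be a ball of fixed radius and $P=\one_DG\one_D$. Since $\Pi[0,\tau)\leq e^\tau/2$,
$$P\one_D\leq e^\tau/2+\Pi[\tau,1/\tau]+C|D|\tau^{n/2}\leq3/4,$$
if first $\tau$ and then $\eps$ are small. By symmetry, $P$ has norm at most $3/4$ on every $L^p$. For a bounded $h\geq0$ vanishing outside $D$, define $\cG h=G\sum_{i\geq0}P^ih$. Then $0\leq\cG h\in\Dom(\phi(L))$ and $\one_D\cG h=\sum_{i\geq1}P^ih$. It follows that
\begin{equation}\label{Green}
\phi(L)\cG h=h-\one_{\R^n\setminus D}\,\cG h,\qquad\cG h\geq Gh,\qquad\|\cG h\|_p\leq4\|h\|_p\quad(1\leq p\leq\infty).
\end{equation}

\subsection{Jumps of moderate length}

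\begin{lem}\label{Lem:near}
There is $\gamma=\gamma(n,H)$ such that, for each $R\geq1$ and all $\eps$ below a threshold depending on $R$,
$$\eps^\gamma+j(1)\leq C_R\,j(R).$$
\end{lem}

\begin{proof}
Constants in this proof may depend on $R$. Let $M=\beta R+3$, $D=B_M$ and $0<d\leq1/2$. Put $u=\cG\one_{B_d}$ and $\Theta=\sup_{|x|>M-1}u\leq4$.

By \eqref{Green}, $u$ is a solution in $D\setminus\overline{B_d}$, so it is continuous there. If $2d\leq|x|\leq M-1$, Harnack's inequality applies in $B_\rho(x)$ with $\rho=\min(|x|,1)/8$. We move outwards along a ray in steps of length $\rho/2$. With $\gamma_0=\log H/\log(17/16)$ we find
\begin{equation}\label{ray}
u\leq Cd^{-\gamma_0}\Theta\quad\hbox{outside }B_{2d},\qquad u\leq C\Theta\quad\hbox{outside }B_1.
\end{equation}

Also $\phi(L)u\leq0$ outside $B_d$, so Lemma \ref{Lem:mean}(a) applies at every $x$ with $|x|\geq M-1$. For such $x$ we have $k^0_x\leq Cj(R)$ in $B_1$ by \eqref{k0}, and $k_x^1\leq Cj(R)$ everywhere by \eqref{Aronson} and \eqref{j facts}. Together with \eqref{ray} and $\|k_x^0\|_1\leq C\eps$, this gives
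$$\Theta\leq C\eps\,\Theta+Cj(R)\|u\|_1.$$
Hence $\Theta\leq Cj(R)$ for small $\eps$, uniformly in $d$. For $2d<|x|<3d$ we have
$$u(x)\geq G\one_{B_d}(x)\geq cd^n\int_{(0,\infty)}g_t(4\beta d)\,\Pi(dt).$$
By \eqref{ray} we conclude that
\begin{equation}\label{key}
\int_{(0,\infty)}g_t(4\beta d)\,\Pi(dt)\leq Cd^{-n-\gamma_0}j(R),\qquad0<d\leq1/2.
\end{equation}

First take $d^2=\eps/8$. For $t\geq d^2$ we have $g_t(4\beta d)\geq cte^{-t}$, and $\int_{[d^2,\infty)}te^{-t}\,\Pi(dt)\geq\eps/4-d^2=\eps/8$. So \eqref{key} gives $\eps^\gamma\leq Cj(R)$ with $\gamma=1+(n+\gamma_0)/2$.

Next take $d=1/(8\beta)$. Comparing Laplace transforms shows that $t\,\Pi(dt)=(b\delta_0+s\,\mu(ds))*\Pi^{*2}$. Moreover $\Pi^{*2}[0,2]\geq1/64$ by \eqref{Pi}. Considering $s\leq1$ and $s>1$ separately, we see that
$$\frac{s}{s+\tau}\,g_{s+\tau}(1/2)\geq c\,g_s(1),\qquad s>0,\quad0\leq\tau\leq2.$$
So the left side of \eqref{key} is at least $cj(1)$.
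\end{proof}

\subsection{Long jumps}

For $|y|\geq2$ let $h(y)=\int T_s\one_{B_1}(y)\,\mu(ds)$. For integers $k\geq k_0:=\lceil\beta\rceil+2$ put
$$\cM(k)=\sup_{|x|\geq k}\int_{B_1(x)}h.$$
This sequence is nonincreasing, and by \eqref{Aronson}
\begin{equation}\label{M and j}
c\,j(\beta(k+2))\leq\cM(k)\leq C\,j((k-2)/\beta).
\end{equation}
We test Harnack's inequality on solutions produced by a distant source. The same idea lies behind the counterexamples in \cite{GK,MM}.

\begin{lem}\label{Lem:far}
For small $\eps$, and uniformly in $k\geq k_0+8$,
$$\cM(k)\leq C_2\,\cM(k+1)+o(1)\,\cM(k-8).$$
\end{lem}

\begin{proof}
Let $|x|\geq k$, $x'=x+3x/|x|$ and $D=B_8(x)$. We shall use that, by \eqref{Aronson},
\begin{equation}\label{off}
T_t\one_{B_1(z)}(y)\leq C\min(t^2,t^{-n/2})\qquad\hbox{if }|y-z|\geq2.
\end{equation}
For $q>0$ let $\Pi_q=\int_0^\infty qe^{-qs}\nu_s\,ds$ and
$$F_q=q(q+\phi(L))^{-1}\one_{B_1}=\int T_t\one_{B_1}\,\Pi_q(dt).$$
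Then $\phi(L)F_q=-qF_q$ in $D$. By \eqref{Green}, the nonnegative function $f_q=F_q+\cG(\one_D\,qF_q)$ solves $\phi(L)f_q=0$ in $D$. Harnack's inequality in unit balls centered on the segment $[x,x']$ gives
\begin{equation}\label{test}
\int_{B_1(x)}f_q\leq C\int_{B_1(x')}f_q.
\end{equation}

Let $q\to\infty$. The measures $qt\,\Pi_q(dt)$ have Laplace transforms $q^2\phi'/(q+\phi)^2\to\phi'$. So they converge vaguely on $[0,\infty)$ to $b\delta_0+t\,\mu(dt)$. Also $q\int(1-e^{-t})\,\Pi_q(dt)\leq1$. In view of \eqref{off}, $qF_q\to h$ pointwise and boundedly in $D$. Thus $f_q\to u:=\sum_{i\geq1}P^i(\one_Dh)$ in $L^1(D)$, and $u$ satisfies \eqref{test}.

By \eqref{Pi} and \eqref{forward}, $G\one_{B_1(x)}\geq c\one_{B_1(x)}$. Hence $\int_{B_1(x)}u\geq c\int_{B_1(x)}h$. On the other hand,
$$\int_{B_1(x')}u=\int_Dh\,\sum_{i\geq1}P^i\one_{B_1(x')}.$$
The $i$-th term of the series is at most $(3/4)^i$ everywhere. Outside $B_2(x')$ it is also at most $C\int\min(t^2,t^{-n/2})\,\Pi^{*i}(dt)$, which is $o(1)$ by \eqref{small}. So the series is at most $3$, and it is $o(1)$ outside $B_2(x')$. We obtain
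$$\int_{B_1(x)}h\leq C\int_{B_2(x')}h+o(1)\int_Dh\leq C\cM(k+1)+o(1)\cM(k-8).$$
In the last step we covered $B_2(x')$ and $D$ by a bounded number of unit balls centered in them.
\end{proof}

\subsection{Proof that (i) implies (ii)}

Let $\eps$ be small. Lemma \ref{Lem:near} with $R=\beta(k_0+10)$ gives $j(1)\geq c\eps^\gamma>0$. Together with \eqref{M and j}, it also gives
$$c\,j(1)\leq\cM(k_0+8)\leq\cM(k_0)\leq C\,j(1).$$
So there is a constant $A_1\geq\max(2C_2,1)$ such that
\begin{equation}\label{induction}
\cM(k)\leq A_1\cM(k+1)
\end{equation}
for $k_0\leq k<k_0+8$. Take $\eps$ so small that the factor $o(1)$ in Lemma \ref{Lem:far} is at most $A_1^{-8}/2$. Let $k\geq k_0+8$ and suppose that \eqref{induction} holds for all smaller indices. Then $\cM(k-8)\leq A_1^8\cM(k)$, and the lemma gives $\cM(k)\leq2C_2\cM(k+1)$. By induction, \eqref{induction} holds for all $k\geq k_0$.

Given $R\geq1$, apply this and \eqref{M and j} with $k=\lceil\beta R\rceil+2$ to get
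$$j(R)\geq c\,\cM(k)\geq cA_1^{-\beta R}j(1).$$
Combined with $j(1)\geq c\eps^\gamma$, this proves \eqref{unit criterion} whenever $\eps<1/A$, provided $A$ is large enough in terms of $n$, $H$ and the ellipticity bounds. Undoing the rescaling gives \eqref{criterion}. Theorem B is proved. \qed

\begin{rem}[Subordinate Brownian motion]\label{Rem:probability}
Let $L=-\Delta$ and $\kappa=0$, and let $Y$ be the L\'evy process generated by $-\phi(-\Delta)$. In \cite{MM,M} Harnack's inequality is stated for nonnegative functions that have the mean value property for $Y$. That statement is equivalent to (i). By chaining, the ratio of the two radii is irrelevant in both.

In one direction, mollifications of a solution as in (i) have the mean value property in a slightly smaller ball, by Dynkin's formula. Conversely, let $f\geq0$ have the mean value property in $B_{8r}$, and let $\tau$ be the exit time from $B_{7r}$. Then $f$ is the increasing limit of
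$$f_k(x)=\mathbb{E}_x\big[(\one_{B_k}\min(f,k))(Y_\tau)\big].$$
Each $f_k$ is bounded, has compact support and has the mean value property in $B_{7r}$. By translation invariance and Dynkin's formula, its mollifications at small scales solve the equation in $B_{4r}$, so (i) applies to them.

It remains to see that $f_k$ is continuous in $B_r$. We use the averaging argument of \cite{GK}. In $B_r$, $f_k$ equals its convolution with the exit distribution from $B_s$, averaged over $s\in(0,r)$. This average is absolutely continuous, because each exit distribution has a density outside $\overline{B_s}$ and is uniform on $\partial B_s$.
\end{rem}

\begin{rem}[Examples]
If $b>0$, then $\eps(r)\to1$ as $r\to0$, so (i) holds for every finite $R_0$, whatever $\mu$ is. For $\phi(\lambda)=\log(1+\lambda)$ we have $\mu(ds)=e^{-s}ds/s$ and $cR^{-n}e^{-3R}\leq j(R)\leq CR^{-n}$. Then (ii) holds with $R_0=\infty$, so $\log(1+L)$ satisfies the scale invariant inequality at all scales. For $\phi(\lambda)=1-e^{-\lambda}$ we have $\eps(r)\to0$ as $r\to0$ and $j=g_1$. The second inequality in \eqref{criterion} fails, so Harnack's inequality holds in each ball, by Theorem A, but not uniformly in small balls.
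\end{rem}

\end{document}
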